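# A short proof that shortest paths in one-counter systems are quadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chistikov, Czerwiński, Hofman, Pilipczuk and Wehar proved that in a one-counter system with $n$ states and zero tests, a shortest path between two configurations with counter value zero has length at most $14n^2$. We prove the bound $6n^2$ by one cut-and-paste lemma and a count. The proof also shows that every path can be cut down to this length by deleting and reordering its own transitions.

## 1. Introduction

A *one-counter system* consists of a set $Q$ of $n$ states, a set of non-zero transitions $T_{>0}\subseteq Q\times\{-1,0,1\}\times Q$, and a set of zero tests $T_{=0}\subseteq Q\times\{0,1\}\times Q$. Its *configurations* are the pairs $(q,c)\in Q\times\mathbb N$. There is an edge $(p,c)\to(q,c+d)$ if either $c>0$ and $(p,d,q)\in T_{>0}$, or $c=0$ and $(p,d,q)\in T_{=0}$. The *length* of a path is its number of edges.

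**Theorem 1.** *If $(q,0)$ is reachable from $(p,0)$ in a one-counter system with $n$ states, then it is reachable by a path of length less than $6n^2$.*

### Previous results

A cubic bound is folklore. Deléage and Pierre [3] proved the bound $2n^2+4n$ for the rational index of the Dyck language on one pair of brackets, which corresponds to systems without zero tests. Examples in [3, 4] give a quadratic lower bound, namely $n^2/2-O(n)$ (see [2]).

A quadratic upper bound in the presence of zero tests was conjectured by Wojtczak. It was proved, with the value $14n^2$, by Chistikov, Czerwiński, Hofman, Pilipczuk and Wehar [2, Theorem 2.1]. I know of no other proof and no better constant.

The difficulty is that a path may return to zero about $n$ times, so bounding each excursion separately gives only $O(n^3)$. The proof in [2] fixes positive and negative cycles in the strongly connected components of the control graph. Using Bézout's identity, it rebuilds each high excursion in a five-part normal form satisfying seven conditions. It then amortizes the lengths over pairs of components, with estimates involving greatest common divisors and least common multiples.

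### What is new

The main contribution is the proof in Section 2. It works directly on a shortest path and uses no components, no divisibility and no outside result. The key step, Lemma 2, assigns a state to each of certain loops on the path, in such a way that two loops with the same state give a shortcut. One formula describes the shortcut whether or not the two loops lie in the same excursion. This removes the need for amortization.

The constant improves from $14$ to $6$. Section 3 derives the other path-length bounds of [2], also with better constants, and a strengthening in which the short path uses each transition at most as often as a given path does.

Several ingredients are familiar. Comparing the states in which a path first descends to given levels is the classical hill-cutting technique [5, 4]. Moving a cycle to another occurrence of its base state is standard (see, e.g., [1]). Counting low configurations separately and looking for shortcuts between excursions are ideas from [2].

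## 2. The proof

### Setting

Call $c$ the *level* of $(q,c)$, and call a path *positive* if all its vertices have level at least $1$. A *counter graph* is a directed graph on $Q\times\mathbb Z$, where $|Q|=n$, with two properties:

* Every edge changes the level by at most $1$.
* A positive path remains a path when it is shifted up or down by any amount that keeps all its levels positive.

The configuration graph of a one-counter system is a counter graph in which the vertices of negative level are isolated. Reversing all edges of a counter graph gives a counter graph.

We describe a path by its first vertex and its word of *moves*, where the edge $(p,c)\to(q,c+d)$ has the move $(p,d,q)$. The *effect* $e(w)$ of a word $w$ is its total change of level. Segments of a path are *disjoint* if they share no edge.

Put $h=2n$. A *loop* at a state $r$ is a path from $(r,c)$ to $(r,c')$ with $c,c'\ge h$. It is *rising* if $c'>c$ and *falling* if $c'<c$. It is *shallow* if all its levels exceed $\min(c,c')-h$, and *deep* otherwise.

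Shallow loops are positive. Shifting them one at a time gives the following fact.

> $(\ast)$ For every $d\ge h$, any concatenation of shallow rising loops at $r$ can be run from $(r,d)$, and it stays strictly above level $d-h$.

### The key lemma

**Lemma 2.** *Let $\rho$ be a shortest path between two vertices of level at most $0$ in a counter graph, and let $r$ be a state. Then $\rho$ contains at most $n$ pairwise disjoint shallow rising loops at $r$. The same holds for shallow falling loops.*

*Proof.* Reversing all edges exchanges rising and falling loops and preserves shallowness, so it suffices to treat rising loops. Fix a family of pairwise disjoint shallow rising loops at $r$ in $\rho$.

A *hill* is a maximal positive segment of $\rho$. Every hill ends at level $1$, and every loop of the family lies in a hill.

**Step 1: gather the loops.** Suppose a hill contains the members $\sigma_1,\dots,\sigma_m$ of the family, with $m\ge1$. Replace the hill
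$$w_0\,\sigma_1w_1\,\sigma_2w_2\cdots\sigma_mw_m
\qquad\text{by}\qquad
w_0\,\sigma_1\sigma_2\cdots\sigma_m\,w_1w_2\cdots w_m .$$
All the cuts are made at state $r$. The *block* $\sigma_1\cdots\sigma_m$ can be run after $w_0$ by $(\ast)$. Each $w_i$ with $i\geq 1$ is shifted up by $e(\sigma_{i+1}\cdots\sigma_m)\ge0$. So the result is a positive path with the same ends and the same length.

Doing this in every hill, we may assume that in each hill of $\rho$ the members of the family form one block.

**Step 2: label the loops.** For a loop $\sigma_i$ in a block $\sigma_1\cdots\sigma_m$, factor the whole path as
$$\rho=u\,x\,y\,z ,$$
where $u$ is everything before the block, $x=\sigma_1\cdots\sigma_i$, and $y$ continues until the level first equals $e(x)$.

To see that $y$ exists, let $u$ end at $(r,c)$, so that $c\ge h$. After $x$ the level is $c+e(x)>e(x)\ge1$, and the hill ends at level $1$. Hence $y$ exists and lies within the hill. It leads from $(r,c+e(x))$ to some vertex $(s,e(x))$ without going below level $e(x)$.

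Call the state $s$ the *label* of $\sigma_i$. (It is the state in which the hill would hit zero if $x$ were deleted.) There are $n$ states, so it remains to show that all labels are different.

**Step 3: equal labels give a shortcut.** Suppose two loops have the same label $s$, and let
$$\rho=u\,x\,y\,z=u'x'y'z'$$
be their factorizations. Then
$$\rho^*=u\,x'\,y\,z'$$
is a path with the same ends as $\rho$. Indeed, $u$ ends at $(r,c)$ with $c\geq h$. By $(\ast)$ we can run $x'$ from there and reach $(r,c+e(x'))$. Now $y$ is shifted by $e(x')-e(x)$, so its lowest level becomes $e(x')\ge1$. It therefore remains a path, and it ends at $(s,e(x'))$. This is the vertex where $z'$ starts in $\rho$.

We are free to choose which of the two loops is the primed one.

* If they lie in different hills, let the later one be primed. Then $u,x,y,x',z'$ are disjoint segments of $\rho$, in this order, and $\rho^*$ omits the nonempty segment $x$.
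* If they lie in the same hill, let the earlier one be primed. Then $u=u'$ and $x=x'v$, where $v$ is a nonempty product of loops of the block. By $(\ast)$, $v$ stays strictly above level $c+e(x')-h\ge e(x')$. Also $y$ stays at or above level $e(x)>e(x')$. So $y'$ begins with $vy$. Hence $u,x',v,y,z'$ are disjoint segments of $\rho$, and $\rho^*$ omits $v$.

In both cases $\rho^*$ is shorter than $\rho$, a contradiction. $\square$

### The count

**Proposition 3.** *In a counter graph, a shortest path between two vertices of level at most $0$ has at most $6n^2$ vertices of nonnegative level.*

*Proof.* Let $N$ be the number of these vertices, and fix a state $r$. No vertex repeats, so the path visits $r$ at most $h$ times at levels $0,\dots,h-1$.

Each visit to $r$ at level at least $h$, except the first, ends a loop that starts at the previous such visit. These loops are pairwise disjoint. Each is rising or falling, again because no vertex repeats. By Lemma 2, at most $2n$ of them are shallow.

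Consider a deep one, and let $k\ge h$ be the lower of its two end levels. The loop descends through the levels $k-1,\dots,k-h$ and later climbs through $k-h+1,\dots,k$. So, apart from its first vertex, it contains at least $2h$ vertices of nonnegative level. Hence at most $N/(2h)$ of the loops are deep.

Summing over the $n$ states and using $h=2n$, we get
$$N\le n\Bigl(h+1+2n+\frac N{2h}\Bigr)=4n^2+n+\frac N4 .$$
Thus $3N\le16n^2+4n\le18n^2+2$. Since $N$ is an integer, $N\le6n^2$. $\square$

*Proof of Theorem 1.* In a one-counter system all levels are nonnegative. By Proposition 3, a shortest path from $(p,0)$ to $(q,0)$ has at most $6n^2$ vertices, and so fewer than $6n^2$ edges. $\square$

## 3. Consequences

The first three corollaries are proved in [2] with the bounds $14n^2+n\max(c,c')$, $14n^2$ and $56n^2+2n\max(|c|,|c'|)$, respectively.

**Corollary 4 (arbitrary ends).** *If $(q,c')$ is reachable from $(p,c)$ in a one-counter system with $n$ states, then it is reachable by a path of length less than $6n^2+n\max(c,c')$.*

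*Proof.* Let $b=\max(c,c')$. Subtracting $b$ from all levels gives a counter graph in which both ends have level at most $0$. By Proposition 3, a shortest path has at most $6n^2$ configurations with counter value at least $b$. It has at most $nb$ others, since none repeats. $\square$

A *one-counter automaton* is a one-counter system with initial and final states, whose transitions are labelled by letters or by the empty word. It accepts the labels of paths that start in an initial state with counter zero and end in a final state.

**Corollary 5 (shortest words).** *A one-counter automaton with $n$ states and a nonempty language accepts a word of length less than $6n^2$.*

*Proof.* Add a non-zero transition $(f,-1,f)$ for each final state $f$. Now some $(f,0)$ with $f$ final is reachable from an initial configuration. Take the path given by Theorem 1 and stop at its first final state. This prefix uses none of the added transitions. $\square$

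In a *one-$\mathbb Z$-counter system* [2, Section 6.2], the counter ranges over $\mathbb Z$ and changes by at most $1$ per step. There are separate sets of transitions for positive, zero and negative counter values.

**Corollary 6 (integer counters).** *If $(q,c')$ is reachable from $(p,c)$ in a one-$\mathbb Z$-counter system with $n$ states, then it is reachable by a path of length less than $12n^2+2n\max(|c|,|c'|)$.*

*Proof.* Let $b=\max(|c|,|c'|)$. Assigning to counter value $k$ the level $k-b$ gives a counter graph, and so does assigning it the level $-k-b$. In both graphs the two ends have level at most $0$. By Proposition 3, a shortest path has at most $6n^2$ configurations with $k\ge b$ and at most $6n^2$ with $k\le -b$. It has at most $2nb$ others. $\square$

The construction in [2] inserts new copies of cycles into a path. Ours only deletes and reorders segments, which gives a stronger statement.

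**Theorem 7.** *For every path $\pi$ from $(p,c)$ to $(q,c')$ in a one-counter system with $n$ states, there is a path with the same ends, of length less than $6n^2+n\max(c,c')$, that uses each transition at most as often as $\pi$ does.*

*Proof.* Let $\mathcal P$ be the set of paths with the same ends as $\pi$ that use each transition at most as often as $\pi$ does. Let $\rho$ be a shortest member of $\mathcal P$.

The proofs of Lemma 2, Proposition 3 and Corollary 4 use minimality only against paths obtained by three operations:

1. deleting the segment between two occurrences of a vertex;
2. gathering loops as in Step 1;
3. forming $\rho^*$ as in Step 3.

Each operation assembles the new path from disjoint segments of the old one. A segment is shifted only if its counter values are positive both before and after the shift, so every edge keeps its transition. Thus $\mathcal P$ is closed under the three operations and their time reversals, and the proofs apply to $\rho$. $\square$

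In particular, for any assignment of nonnegative costs to the transitions, some path of minimum cost has length less than $6n^2+n\max(c,c')$.

Theorem 7 allows reordering, so it does not settle whether deletions alone suffice for a subcubic bound, a question raised in [2, Section 7]. The best asymptotic constant in Theorem 1 also remains open. It is at least $1/2$, and the proof of Proposition 3 shows that it is at most $16/3$.
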